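\documentclass[11pt,a4paper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{palatino}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\UMD}{\operatorname{UMD}}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\Dini}{\operatorname{Dini}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\rn}[1]{|\!|\!|#1|\!|\!|}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
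\numberwithin{equation}{section}

\title[UMD-extensions with mild kernel regularity]{A short proof of the UMD-extension theorem
for multilinear singular integrals with mild kernel regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Airta, Martikainen and Vuorinen that extends $n$-linear
Calder\'on--Zygmund operators with Dini-type kernels to H\"older tuples of $\UMD$ spaces.
A single consequence of Stein's inequality controls the whole dyadic expansion, so that neither decoupling
nor the vector-valued paraproduct theorem is needed. The argument also removes the term $(n+1)/n$
from the regularity assumption.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An $n$-linear singular integral is formally given by
$$
T(f_1,\ldots,f_n)(x)=\int_{\R^{nd}}K(y_1,\ldots,y_n,x)\prod_{i=1}^n f_i(y_i)\ud y,
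$$
where the kernel $K$ has a scale invariant modulus of continuity $\omega$ away from the diagonal.
It is an $\omega$-Calder\'on--Zygmund operator ($\omega$-CZO) if it also satisfies the hypotheses of the $T1$ theorem
of David and Journ\'e \cite{DJ}. The regularity needed to bound such an operator is measured by the conditions
$$
\|\omega\|_{\Dini_\alpha}:=\int_0^1\omega(t)\Big(1+\log\frac1t\Big)^{\alpha}\frac{\ud t}{t}<\infty .
$$

For linear operators on scalar-valued functions, $\alpha=1/2$ is enough by Figiel \cite{Fi2} and Deng, Yan and Yang \cite{DYY},
see also Grau de la Herr\'an and Hyt\"onen \cite{GH}. K. Li \cite{Li} has just reached $\alpha=0$ in this case
by an $L^2$ argument based on Plancherel's theorem. For functions with values in a $\UMD$ space, Figiel's work
\cite{Fi1,Fi2} gives an exponent determined by the type and cotype of the space. Hyt\"onen \cite{Hy} used
random dyadic grids to shorten Figiel's proof for paraproduct free operators, under a condition corresponding to $\alpha=1$.

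In the multilinear theory the spaces have to be tied together by a product. Di Plinio, Li, Martikainen and Vuorinen \cite{DLMV}
introduced $\UMD$ H\"older tuples for this purpose, the model being non-commutative $L^p$ spaces,
and treated H\"older continuous kernels. Airta, Martikainen and Vuorinen \cite[Theorem 1.3]{AMV}
(see also \cite{AMV2}) then proved the multilinear counterpart of Figiel's theorem. We reprove their result in the following form.
The definitions are given in Sections \ref{sec:basic} and \ref{sec:SIO}.

\begin{thm}\label{thm:intro}
Let $\{X_1,\ldots,X_{n+1}\}$ be a $\UMD$ H\"older tuple in which $X_i$ has cotype $s_i$, and let $T$ be an $n$-linear $\omega$-CZO with
$$
\omega\in\Dini_\alpha,\qquad \alpha=\frac{1}{\min(s_1',\ldots,s_{n+1}')}.
$$
If $1<p_1,\ldots,p_n\le\infty$ and $1/r=\sum_{i=1}^n1/p_i>0$, then
\begin{equation}\label{eq:main}
\|T(f_1,\ldots,f_n)\|_{L^r(X_{n+1}^*)}\lesssim\prod_{i=1}^n\|f_i\|_{L^{p_i}(X_i)}.
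\end{equation}
\end{thm}

In \cite{AMV} the minimum also contains the number $(n+1)/n$, and it is pointed out there that this prevents the theorem from
recovering the scalar exponent $1/2$. Theorem \ref{thm:intro} does recover it. For $n\le2$ our proof applies to arbitrary $\UMD$ spaces with a bounded
product, so it also gives the linear result \cite[Theorem 1.2]{AMV}. We do not consider the separate product space results of \cite{AMV}.

The proof in \cite{AMV} is, to our knowledge, the only earlier one. It represents $T$ by three kinds of model operators:
modified shifts, standard shifts and paraproducts. A modified shift is then split into two families of operators.
One is bounded by an induction on the degree of linearity which alternates the decoupling inequality \cite{HH} with Stein's inequality,
and the other by a recursion on the number of martingale differences. The paraproduct bound is quoted from \cite{DLMV} and
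rests on Bourgain's vector-valued paraproduct theorem. We replace all of this by three observations.
\begin{enumerate}
\item If the subcubes of a dyadic cube are labelled by $(\Z/2\Z)^{kd}$, a sum over tuples of subcubes becomes an average over
\emph{involutions}. An involution is twice a conditional expectation minus the identity. Stein's inequality alone then allows us
to multiply rearranged averages together one factor at a time. This is Proposition \ref{prop:model}, our only model estimate.
\item Telescoping one slot at a time expands $T$ into $n+1$ sums of the same shape, with no remainder.
\item It is enough to bound $T$ on a single cube in terms of $L^q$ norms with a large $q$.
There the symbol $T1$ is just an $L^2$ function, so the paraproducts fall under the same model estimate.
Moreover, each of the $n+1$ sums can be given its own exponents, which removes the number $(n+1)/n$.
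\end{enumerate}

Much of the framework is inherited. The telescoping expansion, the extraction of the paraproduct and the use of cotype over separated scales
go back to Figiel \cite{Fi1,Fi2}. So does the idea of writing a rearrangement through a sum and a difference, and
Lemma \ref{lem:swap} is a variant of the translation estimates in \cite{Bo,Fi1,Hy}. Random grids are due to Nazarov, Treil and Volberg \cite{NTV},
and we use them essentially as in \cite{GH,AMV}. Removing factors from a product by Stein's inequality comes from \cite{DLMV,AMV}.
The reduction to one cube is familiar from local $Tb$ arguments such as \cite{AHMTT,LV}. The passage to the full range of exponents is
classical Calder\'on--Zygmund theory, compare \cite{GT,LZ}. That step is only quoted in \cite{AMV}; we write it out
since we start from a local estimate.

\section{Basic notation and fundamental estimates}\label{sec:basic}

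Implicit constants may depend on $d$, $n$, the exponents, the Banach spaces and their products, and the constants of $T$.
They never depend on the functions, the dyadic grid or the integers $j,k,N$ below.

We use the maximum norm on $\R^d$. A \emph{cube} is half-open and axis-parallel, and has dyadic rational vertices.
A \emph{test function} is a finite linear combination of indicators of cubes, with scalar or vector coefficients.
We write $\ell(Q)$ and $c_Q$ for the side length and centre of $Q$, $\ave{f}_Q$ for the average of $f$ over $Q$,
and $Mf$ for the Hardy--Littlewood maximal function of $|f|$. We often abbreviate $\|f\|_p=\|f\|_{L^p(X)}$.

\subsection*{Dyadic notation}
A dyadic grid is a family $\calD=\bigcup_{j\in\Z}\calD_j$, where $\calD_j$ is a translate of
$\{2^{-j}([0,1)^d+m)\colon m\in\Z^d\}$ and refines $\calD_{j-1}$. For $J\in\calD_j$, the cube of $\calD_{j-k}$ containing $J$ is $J^{(k)}$. We set
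$$
E_jf=\sum_{J\in\calD_j}\ave{f}_J1_J,\qquad \Delta_j=E_j-E_{j-1}.
$$
A function $u$ that is constant on the cubes of $\calD_j$ is also viewed as a function $J\mapsto u(J)$ on $\calD_j$.
A sequence $(u_j)$ is \emph{adapted} if each $u_j$ is constant on the cubes of $\calD_j$.
The Haar functions $h_I^\eta$, $1\le\eta<2^d$, are a real orthonormal basis of the mean zero functions on $I$ that are constant on the children of $I$.

\subsection*{Preliminaries on Banach spaces}
Let $\varepsilon_j$ be independent random signs. For a finite sequence $u=(u_j)$ in $L^p(X)$, $1<p<\infty$, put
$$
\rn{u}_p=\Big(\E\Big\|\sum_j\varepsilon_ju_j\Big\|_{L^p(X)}^p\Big)^{1/p}.
$$
By Kahane's contraction principle, $\rn{(c_ju_j)}_p\lesssim\rn{u}_p$ for scalar functions with $|c_j|\le1$.
The space $X$ is $\UMD$ if martingale difference sequences are unconditional in $L^p(X)$. In particular, such a sequence satisfies
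\begin{equation}\label{eq:UMD}
\rn{(u_j)}_p\lesssim\Big\|\sum_ju_j\Big\|_p .
\end{equation}
Stein's inequality, due in this setting to Bourgain \cite{Bo} (see \cite[Theorem 4.2.23]{HNVW1}), states that in a $\UMD$ space
\begin{equation}\label{eq:Stein}
\rn{(\E[u_j|\calG_j])}_p\lesssim\rn{(u_j)}_p
\end{equation}
for all $u_j\in L^p(X)$ and all increasing $\sigma$-finite $\sigma$-algebras $\calG_j$. It follows directly from the definition:
the functions $\varepsilon_j\E[u_j|\calG_j]$ are every second martingale difference of $\sum_j\varepsilon_ju_j$ in the filtration that reveals
$\calG_1,\varepsilon_1,\calG_2,\varepsilon_2,\ldots$ in turn.

The space $X$ has cotype $s\in[2,\infty)$ if $\sum_l|x_l|^s\lesssim\E|\sum_l\varepsilon_lx_l|^s$ for all finite sequences in $X$.
A $\UMD$ space is reflexive, has a $\UMD$ dual and has finite cotype, see \cite{HNVW1,HNVW2}. Thus nothing is lost by assuming $s_i<\infty$ in Theorem \ref{thm:intro}.

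\subsection*{Products of $\UMD$ spaces}
All that we need from the product is the following.

\begin{defn}\label{def:factor}
Let $X_1,\ldots,X_{n+1}$ be $\UMD$ spaces. A multilinear form $\Phi\colon X_1\times\cdots\times X_{n+1}\to\C$ is \emph{factorable} if for all $a\ne b$ there are
an ordering $a=i_1,i_2,\ldots,i_{n+1}=b$ of the indices, $\UMD$ spaces $Z_1=X_a,Z_2,\ldots,Z_n,Z_{n+1}=\C$, and bounded bilinear maps
$B_m\colon Z_m\times X_{i_{m+1}}\to Z_{m+1}$ such that
$$
\Phi(e_1,\ldots,e_{n+1})=B_n(\cdots B_2(B_1(e_a,e_{i_2}),e_{i_3})\cdots,e_b).
$$
\end{defn}

For $n\le2$ every bounded form is factorable; when $n=2$ take $Z_2=X_b^*$.

The spaces of a $\UMD$ H\"older tuple lie in an associative algebra $\mathcal A$, which carries a linear functional $\tau$ defined on a subspace $\mathcal L^1$.
For $\emptyset\ne A\subsetneq\{1,\ldots,n+1\}$, call $w$ an \emph{$A$-word} if it is a product, in any order, of one unit vector from each $X_i$, $i\in A$.
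Let $Y_A$ consist of those $y\in\mathcal A$ with $yw\in\mathcal L^1$ for all $A$-words $w$, and let $|y|_{Y_A}=\sup_w|\tau(yw)|$.
For $n=1$ the definition of a H\"older tuple says that $X_2$ is the dual of the $\UMD$ space $X_1$ under the pairing $\tau(e_1e_2)$.
For $n\ge2$ the definition is recursive (see \cite{DLMV} or \cite[Section 4]{AMV}), and we use only these parts of it.
\begin{itemize}
\item[(H1)] Every $Y_A$ is a $\UMD$ space, and $Y_A=X_a$ with equivalent norms if $A$ is the complement of $\{a\}$.
\item[(H2)] If $x\in X_i$ and $y\in Y_{\{i\}}$, then $xy\in\mathcal L^1$ and $\tau(xy)=\tau(yx)$.
\end{itemize}

\begin{lem}\label{lem:holder}
For a $\UMD$ H\"older tuple, $\Phi(e_1,\ldots,e_{n+1})=\tau(e_1\cdots e_{n+1})$ is factorable.
\end{lem}

\begin{proof}
We may assume $n\ge2$. Let $i\in A$, $|A|\ge2$, $y\in Y_A$ and $x\in X_i$. By the definition of the spaces,
$yx\in Y_{A\setminus\{i\}}$ with norm at most $|y|_{Y_A}|x|_{X_i}$. The same is true of $xy$. Indeed, if $w$ is an $(A\setminus\{i\})$-word,
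then repeated multiplication on the right gives $yw\in Y_{\{i\}}$, and so $\tau(xyw)=\tau(ywx)$ by (H2).

Together with (H1), this shows that any product of the elements $e_l$, $l\ne i$, lies in $Y_{\{i\}}$. By (H2) we may therefore rotate the factors:
$$
\Phi(e_1,\ldots,e_{n+1})=\tau\big((e_{b+1}\cdots e_{n+1}e_1\cdots e_{b-1})e_b\big).
$$
Build the product in the parentheses from $e_a$ by attaching one factor at a time on the left or on the right.
Each step is a bounded bilinear map into some $Y_A$, and we finish with the pairing $Y_{\{b\}}\times X_b\to\C$.
\end{proof}

\section{Multilinear singular integrals}\label{sec:SIO}

Let $\omega$ be increasing and subadditive with $\omega(0)=0$. Replacing $\omega(t)$ by $\omega(t)+t$, we assume that $\omega(t)\ge t$.
The Dini condition enters through $\sum_{k\ge1}\omega(2^{-k})k^\alpha\lesssim\|\omega\|_{\Dini_\alpha}$.

For $x=(x_1,\ldots,x_{n+1})\in\R^{(n+1)d}$ let $\rho(x)=\max_{i,l}|x_i-x_l|$. We consider kernels $K$ on $\{\rho>0\}$ with
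\begin{equation}\label{eq:kernel}
|K(x)|\lesssim\frac{1}{\rho(x)^{nd}},\qquad
|K(x)-K(x')|\lesssim\omega\Big(\frac{|x_i-x_i'|}{\rho(x)}\Big)\frac1{\rho(x)^{nd}},
\end{equation}
where $x'$ differs from $x$ in one slot $i$ only and $|x_i-x_i'|\le\rho(x)/2$. The kernels of \cite{AMV} satisfy \eqref{eq:kernel}:
the distance used there is comparable to $\rho$, and for $|x_i-x_i'|\sim\rho(x)$ the second bound follows from the first.

\begin{defn}
An $n$-linear $\omega$-CZO $T$ is given by a multilinear form
$\Lambda(f_1,\ldots,f_{n+1})=\langle T(f_1,\ldots,f_n),f_{n+1}\rangle$ on scalar test functions with the following properties.
\begin{itemize}
\item For some $K$ as in \eqref{eq:kernel}, $\Lambda(f_1,\ldots,f_{n+1})=\int K(x)\prod_if_i(x_i)\ud x$
whenever two of the sets $\{f_i\ne0\}$ are disjoint. As in \cite{AMV}, this includes adjacent cubes.
\item (Weak boundedness.) $|\Lambda(1_I,\ldots,1_I)|\lesssim|I|$ for every grid $\calD$ and $I\in\calD$.
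\item ($T1\in\BMO$.) For every slot $b$, every grid $\calD$ and every $I_0\in\calD$,
\begin{equation}\label{eq:BMO}
\sum_{I\in\calD,\,I\subset I_0}\ \sum_\eta|\Lambda_b(h_I^\eta)|^2\lesssim|I_0|.
\end{equation}
Here $\Lambda_b(\varphi)=\lim_{Q\uparrow\R^d}\Lambda(1_Q,\ldots,\varphi,\ldots,1_Q)$, with the mean zero test function $\varphi$ in slot $b$.
The limit exists by \eqref{eq:kernel} and the Dini condition.
\end{itemize}
\end{defn}

Given a bounded form $\Phi$ on $X_1\times\cdots\times X_{n+1}$, we extend $\Lambda$ multilinearly to vector-valued test functions by
$$
\Lambda(\varphi_1e_1,\ldots,\varphi_{n+1}e_{n+1})=\Lambda(\varphi_1,\ldots,\varphi_{n+1})\Phi(e_1,\ldots,e_{n+1}).
$$
With $\Phi$ as in Lemma \ref{lem:holder}, this is the $X_{n+1}^*$-valued extension of $T$ in Theorem \ref{thm:intro}.
As usual, $T$ is first estimated on test functions and then extended by continuity.

We record two elementary estimates. Splitting into dyadic annuli around $x\in\R^d$ gives
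\begin{equation}\label{eq:annuli}
\int_{\R^{(n-1)d}}\frac{\prod_{l=1}^{n-1}|g_l(y_l)|}{(t+\sum_l|x-y_l|)^{nd}}\ud y\lesssim t^{-d}\prod_{l=1}^{n-1}Mg_l(x),\qquad t>0.
\end{equation}
Next,
\begin{equation}\label{eq:near}
|\Lambda(1_{I_1},\ldots,1_{I_{n+1}})|\lesssim2^{-jd},\qquad I_1,\ldots,I_{n+1}\in\calD_j.
\end{equation}
If the cubes coincide, this is weak boundedness. If $I_a\ne I_b$, we use the size of the kernel, integrate out the other variables by \eqref{eq:annuli},
and are left with $\int_{I_a}\int_{I_b}|x-y|^{-d}\ud y\ud x\lesssim2^{-jd}$.

\section{$\UMD$-valued extensions}\label{sec:UMD}

Throughout this section $\Phi$ is a factorable form on $\UMD$ spaces $X_1,\ldots,X_{n+1}$, the space $X_i$ has cotype $s_i\in[2,\infty)$,
and $T$ is an $n$-linear $\omega$-CZO with $\omega\in\Dini_\alpha$, where $\alpha=\max_i1/s_i'$.

\subsection*{The model estimate}
Fix a grid $\calD$, an integer $k\ge1$, and a finite set $S\subset\Z$ whose elements are at least $k$ apart. Sequences in this subsection are indexed by $j\in S$.
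A \emph{swap} at level $j$ is a map $\pi_j\colon\calD_j\to\calD_j$ such that $\pi_j\circ\pi_j=\operatorname{id}$ and $(\pi_jJ)^{(k)}=J^{(k)}$ for all $J$.
The identity is a swap.

\begin{lem}\label{lem:swap}
Let $X$ be a $\UMD$ space and $1<p<\infty$. If $(u_j)$ is an adapted sequence in $L^p(X)$ and the $\pi_j$ are swaps, then
$\rn{(u_j\circ\pi_j)}_p\lesssim\rn{(u_j)}_p$.
\end{lem}

\begin{proof}
Let $\calG_j$ be generated by the sets $J\cup\pi_jJ$, $J\in\calD_j$. Then $\sigma(\calD_{j-k})\subset\calG_j\subset\sigma(\calD_j)$,
so the $\calG_j$ increase along $S$. Since $u_j\circ\pi_j=2\E[u_j|\calG_j]-u_j$, the claim follows from \eqref{eq:Stein}.
\end{proof}

\begin{prop}\label{prop:model}
Let $1<p_i<\infty$, $\sum_{i=1}^{n+1}1/p_i=1$ and $a\ne b$. For each $i$ let $u^i=(u_j^i)$ be an adapted sequence in $L^{p_i}(X_i)$,
and suppose that $u_j^i=E_jf_i$ for $i\ne a,b$. Then for all swaps $\pi_j^i$ and all scalar functions with $|c_j|\le1$,
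$$
\Big|\sum_{j\in S}\int c_j\,\Phi(u_j^1\circ\pi_j^1,\ldots,u_j^{n+1}\circ\pi_j^{n+1})\Big|
\lesssim\rn{u^a}_{p_a}\rn{u^b}_{p_b}\prod_{i\ne a,b}\|f_i\|_{p_i}.
$$
\end{prop}

\begin{proof}
Let $B\colon Z\times X\to Z'$ be a bounded bilinear map between $\UMD$ spaces, let $(z_j)$ be an adapted sequence in $L^p(Z)$,
and let $f\in L^{\tilde p}(X)$, where $1/t:=1/p+1/\tilde p<1$. For swaps $\pi_j$ we have the identity
$$
z_j':=B\big(z_j,(E_jf)\circ\pi_j\big)=\big(E_jB(z_j\circ\pi_j,f)\big)\circ\pi_j .
$$
The sequence $(z_j')$ is again adapted, and
\begin{equation}\label{eq:step}
\rn{(z_j')}_t\lesssim\rn{(B(z_j\circ\pi_j,f))}_t\lesssim\rn{(z_j\circ\pi_j)}_p\|f\|_{\tilde p}\lesssim\rn{(z_j)}_p\|f\|_{\tilde p}.
\end{equation}
The first inequality is Lemma \ref{lem:swap} followed by \eqref{eq:Stein}. The second is H\"older's inequality, since $f$ does not depend on $j$.
The third is Lemma \ref{lem:swap}.

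Start from $(u_j^a\circ\pi_j^a)$ and apply \eqref{eq:step} to the maps $B_1,\ldots,B_{n-1}$ of Definition \ref{def:factor} in turn.
We obtain a $Z_n$-valued sequence $(z_j)$ with $\rn{(z_j)}_{p_b'}\lesssim\rn{u^a}_{p_a}\prod_{i\ne a,b}\|f_i\|_{p_i}$, and the sum to be estimated is
$$
\sum_j\int c_jB_n(z_j,u_j^b\circ\pi_j^b)=\E\int B_n\Big(\sum_j\varepsilon_jc_jz_j,\sum_j\varepsilon_ju_j^b\circ\pi_j^b\Big).
$$
H\"older's inequality, the contraction principle and Lemma \ref{lem:swap} complete the proof.
\end{proof}

\subsection*{The local estimate}

\begin{prop}\label{prop:local}
Let $q=\max(2n+2,s_1,\ldots,s_{n+1})$. If $f_i$ are $X_i$-valued test functions supported in a cube $Q$, then
$$
|\Lambda(f_1,\ldots,f_{n+1})|\lesssim|Q|\prod_{i=1}^{n+1}\ave{|f_i|^q}_Q^{1/q}.
$$
\end{prop}

\begin{proof}
After a dilation by a power of $2$ we may assume that $1/2<\ell(Q)\le1$. Normalize $\|f_i\|_q=1$, so that $\|f_i\|_p\le1$ for all $p\le q$.
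We must show that $|\Lambda(f_1,\ldots,f_{n+1})|\lesssim1$.

Choose $N\ge1$ so that every $f_i$ is constant on the standard dyadic cubes of side length $2^{-N}$. We use a random grid that is standard at the levels $j\ge N$.
For $j=N,N-1,\ldots$, the family $\calD_{j-1}$ is chosen independently and uniformly among the $2^d$ possibilities that $\calD_j$ refines.
Thus $E_Nf_i=f_i$ for every grid.

\subsubsection*{The expansion}
Telescoping first in $j$ and then in the slots gives
\begin{equation}\label{eq:telescope}
\begin{split}
\Lambda(f_1,\ldots,f_{n+1})&=\Lambda(E_0f_1,\ldots,E_0f_{n+1})\\
&\quad+\sum_{b=1}^{n+1}\sum_{j=1}^N\Lambda(E_jf_1,\ldots,E_jf_{b-1},\Delta_jf_b,E_{j-1}f_{b+1},\ldots,E_{j-1}f_{n+1}).
\end{split}
\end{equation}
At most $2^d$ cubes of $\calD_0$ meet $Q$; let $U$ be their union. The first term is $\lesssim1$ by \eqref{eq:near}.
From now on we fix $b$ and bound the expectation of the sum over $j$.

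Put $v_j^b=\Delta_jf_b$ and $v_j^i=E_jf_i$ for $i\ne b$. With $\psi_J=2^{-d}1_{J^{(1)}}$ we have
$$
E_{j-1}f=\sum_{J\in\calD_j}\ave{f}_J\psi_J,\qquad \Delta_jf=\sum_{J\in\calD_j}\ave{\Delta_jf}_J(1_J-\psi_J).
$$
Hence the $j$th term in \eqref{eq:telescope} equals
\begin{equation}\label{eq:level}
\sum_{\bJ=(J_1,\ldots,J_{n+1})\in\calD_j^{n+1}}\lambda(\bJ)\,\Phi\big(v_j^1(J_1),\ldots,v_j^{n+1}(J_{n+1})\big),
\end{equation}
where
$$
\lambda(\bJ)=\Lambda(1_{J_1},\ldots,1_{J_{b-1}},1_{J_b}-\psi_{J_b},\psi_{J_{b+1}},\ldots,\psi_{J_{n+1}}).
$$

Define the integer $k=k(\bJ)\ge2$ by $2^{k-2-j}<\diam\bigcup_iJ_i^{(1)}\le2^{k-1-j}$. We claim that
\begin{equation}\label{eq:coef}
|\lambda(\bJ)|\lesssim\omega(2^{-k})2^{-knd}|J_b|.
\end{equation}
For $k\le4$ this follows from \eqref{eq:near}. For $k\ge5$ two of the cubes $J_i^{(1)}$ are disjoint, and $\rho(x)\ge2^{k-3-j}$ on $\prod_iJ_i^{(1)}$.
As $1_{J_b}-\psi_{J_b}$ has mean zero, we may subtract from $K(x)$ its value with $x_b$ moved to the centre of $J_b^{(1)}$.
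Then \eqref{eq:kernel} gives the bound $\omega(2^{3-k})2^{(j-k)nd}2^{-j(n+1)d}$, which proves \eqref{eq:coef}.

Given $J_b$, there are $\lesssim2^{knd}$ tuples with $k(\bJ)=k$. Also, $v_j^b(J_b)\ne0$ for only finitely many $J_b$.
So by \eqref{eq:coef} all the sums below converge absolutely, uniformly in the grid. In \eqref{eq:level} we now write
\begin{equation}\label{eq:split}
\Phi\big(v_j^1(J_1),\ldots,v_j^{n+1}(J_{n+1})\big)=\Phi\big(v_j^1(J_b),\ldots,v_j^{n+1}(J_b)\big)+F(\bJ)
\end{equation}
and treat the two parts separately.

\subsubsection*{The paraproduct}
Let $\beta_j=\sum_{I\in\calD_{j-1}}\sum_\eta\Lambda_b(h_I^\eta)h_I^\eta$. Since $\sum_J1_J=\sum_J\psi_J=1$,
summing $\lambda(\bJ)$ over all $J_i$, $i\ne b$, gives
$$
\Lambda_b(1_{J_b}-\psi_{J_b})=\int\beta_j(1_{J_b}-\psi_{J_b})=\int_{J_b}\beta_j .
$$
As $v_j^b$ is supported in $U$, the total contribution of the first part of \eqref{eq:split} is
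\begin{equation}\label{eq:para}
\sum_{j=1}^N\int1_U\beta_j\,\Phi(v_j^1,\ldots,v_j^{n+1}).
\end{equation}
By \eqref{eq:BMO}, $\rn{(1_U\beta_j)_{j=1}^N}_2^2=\sum_{j=1}^N\|1_U\beta_j\|_2^2\lesssim1$.
Pick any $a\ne b$, and set $1/p_a=1/2+1/(2n+2)$ and $p_i=2n+2$ for $i\ne a$. By \eqref{eq:Stein} and H\"older's inequality, the adapted sequence
$u_j^a=1_U\beta_jE_jf_a=E_j(1_U\beta_jf_a)$ satisfies
$$
\rn{u^a}_{p_a}\lesssim\rn{(1_U\beta_j)}_2\|f_a\|_{2n+2}\lesssim1,
$$
while $\rn{(\Delta_jf_b)}_{p_b}\lesssim1$ by \eqref{eq:UMD}. Proposition \ref{prop:model}, with $k=1$ and identity swaps, shows that \eqref{eq:para} is $\lesssim1$ for every grid.

\subsubsection*{The cancellative part}
It remains to bound the expectation of
$$
G=\sum_{j=1}^N\sum_{\bJ\in\calD_j^{n+1}}\lambda(\bJ)F(\bJ).
$$
Call $\bJ\in\calD_j^{n+1}$ \emph{good} if all its cubes lie in one cube of $\calD_{j-k}$, where $k=k(\bJ)$.
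Condition on $\calD_{j-1}$; this fixes $\calD_j$ and the numbers $\lambda(\bJ)$, $F(\bJ)$ and $k(\bJ)$.
Measure lengths in units of $2^{1-j}$. In each coordinate, $\bigcup_iJ_i^{(1)}$ spans at most $2^{k-2}$ units, whereas the cuts of $\calD_{j-k}$
have period $2^{k-1}$ and a uniformly distributed offset, independently for different coordinates.
Hence $\bJ$ is good with conditional probability $P(\bJ)\ge2^{-d}$, and
\begin{equation}\label{eq:good}
\E_{\calD}G=\sum_{k=2}^\infty\E_{\calD}G_k,\qquad
G_k=\sum_{j=1}^N\ \sum_{\substack{\bJ\in\calD_j^{n+1}\text{ good}\\k(\bJ)=k}}\frac{\lambda(\bJ)}{P(\bJ)}F(\bJ).
\end{equation}

Fix $k$ and the grid. In each cube of $\calD_{j-k}$, label the $2^{kd}$ subcubes from $\calD_j$ in any way by the elements of $\Gamma=(\Z/2\Z)^{kd}$.
Adding $\gamma\in\Gamma$ to all labels defines a swap $\pi_{j,\gamma}$. Every tuple in $G_k$ can be written uniquely as
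$(\pi_{j,\gamma_1}J,\ldots,\pi_{j,\gamma_{n+1}}J)$ with $J\in\calD_j$ and $\gamma_b=0$. By \eqref{eq:coef}, $G_k$ is therefore a sum,
over the $2^{knd}$ choices of $(\gamma_i)_{i\ne b}$, of expressions
\begin{equation}\label{eq:piece}
\sum_{j=1}^N\int c_j\big[\Phi(v_j^1\circ\pi_j^1,\ldots,v_j^{n+1}\circ\pi_j^{n+1})-\Phi(v_j^1,\ldots,v_j^{n+1})\big],
\qquad|c_j|\lesssim\omega(2^{-k})2^{-knd}.
\end{equation}
Here $\pi_j^i=\pi_{j,\gamma_i}$, and $c_j(J)$ equals $\lambda(\bJ)/(P(\bJ)|J|)$ if the corresponding tuple has $k(\bJ)=k$ and is zero otherwise.

Remove the swaps in \eqref{eq:piece} one slot at a time. As $\pi_j^b$ is the identity, the bracket becomes a sum of $n$ terms, indexed by $a\ne b$, in which slot $a$ contains
$$
v_j^a\circ\pi_j^a-v_j^a=u_j^a\circ\pi_j^a-u_j^a,\qquad u_j^a:=E_jf_a-E_{j-k}f_a.
$$
The equality holds because swaps do not change $E_{j-k}f_a$.
Split $\{1,\ldots,N\}$ into its residue classes $S_1,\ldots,S_k$ modulo $k$. Set $s=s_b$, and take $p_b=s$ and $p_i=ns'\le q$ for $i\ne b$.
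On each class, $(u_j^a)_{j\in S_l}$ is a martingale difference sequence whose sum telescopes, so $\rn{(u_j^a)_{j\in S_l}}_{p_a}\lesssim1$ by \eqref{eq:UMD}.
Applying Proposition \ref{prop:model} on each class and then H\"older's inequality, we get
$$
|G_k|\lesssim\omega(2^{-k})\sum_{l=1}^k\rn{(\Delta_jf_b)_{j\in S_l}}_s
\le\omega(2^{-k})k^{1/s'}\Big(\sum_{l=1}^k\rn{(\Delta_jf_b)_{j\in S_l}}_s^s\Big)^{1/s}.
$$
Finally, apply the cotype inequality pointwise to the $k$ vectors $\sum_{j\in S_l}\varepsilon_j\Delta_jf_b(x)$ and absorb the new signs into the $\varepsilon_j$.
This bounds the last factor by $\rn{(\Delta_jf_b)_{j=1}^N}_s\lesssim1$. Thus $|G_k|\lesssim\omega(2^{-k})k^\alpha$, and \eqref{eq:good} gives $|\E_{\calD}G|\lesssim1$.
\end{proof}

\begin{rem}
The loss in $k$ comes only from the slot $b$, and we minimized it by taking $p_b=s_b$. This choice may vary with $b$ because all the resulting norms are dominated
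by $L^q$ norms on $Q$. Using the same exponents $p_i=n+1$ for every $b$ is what produces the term $(n+1)/n$ in \cite{AMV}.
\end{rem}

\subsection*{The full range of exponents}
What remains is standard and uses only $\omega\in\Dini_0$. Let $f=(f_1,\ldots,f_n)$ be a tuple of test functions.
By Proposition \ref{prop:local} and the reflexivity of $X_{n+1}$, the functional $\Lambda(f,\cdot)$ is given by a function
$Tf\in L^{q'}_{\operatorname{loc}}(X_{n+1}^*)$, and
\begin{equation}\label{eq:localT}
\ave{|Tf|^{q'}}_Q^{1/q'}\lesssim\prod_{i=1}^n\ave{|f_i|^q}_Q^{1/q}\qquad\text{if all $f_i$ are supported in $Q$.}
\end{equation}
At almost every $x$ where some $f_i$ vanishes, $Tf(x)=\int K(y,x)\Phi(f_1(y_1),\ldots,f_n(y_n),\cdot)\ud y$. Fix $\delta=1/(n+2)$.

\begin{lem}\label{lem:weak}
If the test functions $f_i$ are supported in $3Q$, then $\ave{|Tf|^\delta}_Q^{1/\delta}\lesssim\prod_{i=1}^n\ave{|f_i|}_{3Q}$.
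\end{lem}

\begin{proof}
Normalize $\|f_i\|_1=|Q|$ and let $t\ge1$. Let $\mathcal I_i$ be the finite family of maximal standard dyadic cubes $I$ with $\ave{|f_i|}_I>t$.
They are smaller than $Q$ and so lie in $5Q$. Write
$$
f_i=g_i+\sum_{I\in\mathcal I_i}\varphi_{i,I},\qquad\varphi_{i,I}=(f_i-\ave{f_i}_I)1_I .
$$
Then $|g_i|\le2^dt$, and $\int_Q|Tg|\lesssim t^n|Q|$ by \eqref{eq:localT} on $5Q$. Moreover,
$$
Tf-Tg=\sum_{i=1}^n\sum_{I\in\mathcal I_i}T(g_1,\ldots,g_{i-1},\varphi_{i,I},f_{i+1},\ldots,f_n).
$$
Let $\Omega$ be the union of all the sets $\{Mf_i>t\}$ and $3I$, $I\in\mathcal I_i$, so that $|\Omega|\lesssim|Q|/t$.
For $x\notin\Omega$, the mean zero of $\varphi_{i,I}$, \eqref{eq:kernel} and \eqref{eq:annuli} bound the term $(i,I)$ by a constant times
$$
t^{n-1}\|\varphi_{i,I}\|_1\,\omega\Big(\frac{\ell(I)}{|x-c_I|}\Big)\frac1{|x-c_I|^d}.
$$
The integral of this over $(3I)^c$ is $\lesssim t^{n-1}\|\varphi_{i,I}\|_1$, and $\sum_I\|\varphi_{i,I}\|_1\le2|Q|$. Hence $\int_{Q\setminus\Omega}|Tf|\lesssim t^n|Q|$, and
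$$
|\{x\in Q\colon|Tf(x)|>t^{n+1}\}|\lesssim|Q|/t,\qquad t\ge1.
$$
The claim follows by integration, since $\delta<1/(n+1)$.
\end{proof}

Let $M^\#g(x)=\sup_{Q\ni x}\inf_c\ave{|g-c|}_Q$. We use the theorem of Fefferman and Stein \cite{FS}: if $1<p_0\le p<\infty$ and $g$ is a scalar function in $L^{p_0}$,
then $\|g\|_p\lesssim\|M^\#g\|_p$. Our restriction to cubes with dyadic rational vertices changes $M^\#g$ by at most a constant factor.

\begin{thm}\label{thm:general}
Under the assumptions of this section, \eqref{eq:main} holds whenever $1<p_1,\ldots,p_n\le\infty$ and $1/r=\sum_{i=1}^n1/p_i>0$.
\end{thm}

\begin{proof}
Let the $f_i$ be test functions and let $Q$ be a cube. On $Q$ we have $Tf=T(f_11_{3Q},\ldots,f_n1_{3Q})+R$, where $R(x)$ is the kernel integral over $y\notin(3Q)^n$.
By \eqref{eq:kernel},
$$
|R(x)-R(c_Q)|\lesssim\sum_{m=0}^\infty\omega(2^{-m})\prod_{i=1}^n\ave{|f_i|}_{2^{m+1}\cdot3Q}\lesssim\inf_Q\prod_{i=1}^nMf_i,\qquad x\in Q.
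$$
Take $c=|R(c_Q)|^\delta$ in the definition of $M^\#$. Using Lemma \ref{lem:weak} and the inequality $\big||\xi|^\delta-|\zeta|^\delta\big|\le|\xi-\zeta|^\delta$, we obtain
$$
M^\#(|Tf|^\delta)\lesssim\prod_{i=1}^n(Mf_i)^\delta.
$$
The function $Tf$ is locally in $L^{q'}$ and is $O(|x|^{-nd})$ at infinity. Since $r_0:=\min(r,q')>1/n>\delta$, it follows that $|Tf|^\delta\in L^{r_0/\delta}$
with $1<r_0/\delta\le r/\delta$. The Fefferman--Stein theorem, H\"older's inequality and the maximal theorem now give
$$
\|Tf\|_r\lesssim\Big\|\prod_{i=1}^nMf_i\Big\|_r\lesssim\prod_{i=1}^n\|f_i\|_{p_i}.
$$

For bounded compactly supported $f_i$, the function $Tf$ is defined by continuity from \eqref{eq:localT}. The estimate follows by applying the above to
$E_Nf_i$ in the standard grid and using Fatou's lemma. In the slots with $p_i=\infty$ the compact support can then be dropped by truncation and Fatou's lemma,
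because the kernel integral converges absolutely at infinity as long as one function has compact support. The other slots are handled by density.
\end{proof}

Theorem \ref{thm:intro} follows from Theorem \ref{thm:general} and Lemma \ref{lem:holder}.

\begin{rem}
Let $X$ be a $\UMD$ space of type $t\in(1,2]$ and cotype $s\in[2,\infty)$. Then $X^*$ has cotype $t'$, see \cite[Section 7.1]{HNVW2}.
Theorem \ref{thm:general}, applied to the duality pairing of $X$ and $X^*$, shows that a linear $\omega$-CZO with
$\omega\in\Dini_{1/\min(t,s')}$ is bounded on $L^p(X)$ for $1<p<\infty$. This is Figiel's theorem in the form \cite[Theorem 1.2]{AMV}.
\end{rem}

\end{document}
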